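# The centre of the reflection equation algebra of bilinear forms and of its Young-diagram reductions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brodsky, Chekhov and Tang quantized the determinant, the Pfaffian and the ratios of corner minors of a full $n\times n$ matrix $A$ satisfying the reflection equation. They asked for the remaining Casimirs, which quantize the coefficients of $\det(A+\lambda A^T)$. We give closed self-adjoint formulas for all of them. We then determine the whole centre of the algebra and of its skew field of fractions, over every field and for every $q\neq0$, including all roots of unity. We do the same for every reduction by a Young diagram below the diagonal.

## 1. Introduction

Put $h=q-q^{-1}$ and $m=\lfloor n/2\rfloor$. Let
$$R=\sum_{i,j}q^{\delta_{ij}}E_{ii}\otimes E_{jj}+h\sum_{i>j}E_{ij}\otimes E_{ji},$$
and let $R^t$ be its transpose in the first factor. The $\mathbb Z[q^{\pm1}]$-algebra $\mathbb A$ is generated by the entries of an $n\times n$ matrix $A=(a_{ij})$, subject to
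$$RA_1R^tA_2=A_2R^tA_1R.\tag{1}$$
After adjoining $q^{1/2}$, it carries the anti-involution of [BCT]:
$$(q^{1/2})^*=q^{-1/2},\qquad a_{ij}^*=q^{-\delta_{ij}}a_{ij}-h\,\delta_{i<j}\,a_{ji}.$$

### Previous results

* Chekhov and Mazzocco [CM] found the Poisson Casimirs at $q=1$ for full and block-triangular matrices. They are the coefficients of $\det(A+\lambda A^T)$, called *Markov elements*, and ratios of corner minors of the diagonal blocks.
* Molev, Ragoucy and Sorba [MRS] quantized the Markov elements for block-triangular matrices with blocks of size 1 or 2; see also [MR].
* Brodsky, Chekhov and Tang [BCT] proved that the quantum determinant, the quantum Pfaffian and the ratios of corner Sklyanin minors are self-adjoint Casimirs of $\mathbb A$. They computed a quantum Markov element for $n=3$ and left the general case open.
* Kolb [K] and De Commer [D] obtained central elements abstractly, as twisted quantum traces, for $q$ generic or real. The paper [D] treats twisted reflection equation algebras of semisimple groups.
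* The unipotent triangular quotient of $\mathbb A$ is the coideal algebra $U'_q(\mathfrak{so}_n)$. Its centre is known for generic $q$ (Kolb–Letzter [KL]) and at complex roots of unity of odd order (Song–Zhang [SZ]).

### New results

Define $\langle A_1,\dots,A_k\rangle=A_1R^t_{12}\cdots R^t_{1k}\langle A_2,\dots,A_k\rangle$ recursively. For $k$-subsets $I,J\subset\{1,\dots,n\}$, the *Sklyanin minor* is
$$[I|J]=\sum_{\mathbf i}(-q)^{\operatorname{inv}\mathbf i}\,\langle A_1,\dots,A_k\rangle_{\mathbf i,J}.$$
Here $\mathbf i$ runs over the orderings of $I$, the set $J$ is ordered increasingly, and $\operatorname{inv}$ counts inversions. Put $l(I)=\#\{(i,j)\in I\times I^c:i>j\}$ and define
$$G_k=q^{-2k(n-k)}\sum_{|I|=|J|=k}(-q)^{l(I)+l(J)}\,[I|J]\,[J^c|I^c]\qquad(0\le k\le n).$$
With $G_{-1}=0$, put
$$\chi_j=q^{j(n+1-j)-n/2}(G_j-G_{j-1}),\qquad \widehat C_k=\sum_{j=0}^{\min(k,n-k)}\chi_j,\qquad \mathcal D(\lambda)=\sum_{k=0}^n\widehat C_k\lambda^k .$$
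For $n=2m$, put
$$\operatorname{Pf}=(-1)^{\binom m2}\sum_{|I|=m}(-q)^{l(I)}[I|I^c].$$
By (12) below, this is the Pfaffian of [BCT] divided by a quantum factorial.

**Theorem 1.**

(a) The elements $G_k$ are central, and $G_k=G_{n-k}$. They are invariant under the polarization operators $E_r,F_r,K_r$ of [BCT].

(b) The central elements $\widehat C_k$ are self-adjoint, and $\mathcal D(\lambda)$ specializes to $\det(A+\lambda A^T)$ at $q^{1/2}=1$.

(c) If $n$ is even, then $\mathcal D(-1)=\operatorname{Pf}^2$.

This solves the first problem in [BCT, §5] and proves [BCT, Conjecture D.7]. For example, take $n=3$ and set $a_{ii}=q^{1/2}$ and $a_{ij}=0$ for $i>j$. We recover the quantum Markov cubic
$$\chi_1=q^{-1/2}a_{12}a_{13}a_{23}-q^{-1}a_{12}^2-qa_{13}^2-q^{-1}a_{23}^2+q+q^{-1}.$$

Now let $Y$ be a set of cells strictly below the diagonal that is closed under moving down and left. It may be empty. Let $S$ be the set of all other cells, and let
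$$\mathbb A_Y=\mathbb A/(a_{ij}:(i,j)\in Y).$$
It is noted in [BCT] that such reductions may acquire new Casimirs. We find all of them.

Let $(i,b_i)$ be the leftmost cell of $S$ in row $i$. Starting there, step from $(j,t)$ to $(j+1,t+1)$ as long as $(j+1,t)\in S$. This traces a diagonal strip $\sigma_i$. Its rows form an interval $I_i$ and its columns form an interval $J_i$. Put
$$M_i=[I_i|J_i],\qquad w(i)=\max J_i .$$
Then $w$ is a permutation (Lemma 5). For $x\in\mathbb Z^n$, put
$$M^x=M_1^{x_1}\cdots M_n^{x_n},\qquad \bar x=\sum_i x_i1_{I_i},\qquad \gamma_x=\sum_i x_i(1_{I_i}-1_{J_i}).$$
Since $\min I_i=i$, the map $x\mapsto\bar x$ is a bijection of $\mathbb Z^n$. For each cycle $C$ of $w$, including fixed points, let $Q_C=M^x$ where $\bar x=1_C$. Finally, put
$$z_j=G_j\ \ (1\le j<n/2),\qquad z_{n/2}=\operatorname{Pf}\ \ (n\text{ even}),\qquad \kappa=m+\#\{\text{cycles of }w\}.$$

In the next two theorems, $\Bbbk$ is any field, $q\in\Bbbk^\times$, and $\mathbb A_Y$ is taken over $\Bbbk$. It is an Ore domain (§3), and $D$ denotes its skew field of fractions.

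**Theorem 2.** Suppose that $q$ is not a root of unity.

(a) The centre of $\mathbb A_Y$ is the polynomial ring on $z_1,\dots,z_m$ and the block determinants, that is, the $M_i$ with $I_i=J_i$. The algebra $\mathbb A_Y$ is free over its centre.

(b) The centre of $D$ is the rational function field on the $\kappa$ elements $z_j$ and $Q_C$.

For $Y=\varnothing$ we have $w(i)=n+1-i$. The $Q_C$ can then be replaced by the determinant $G_0$ and the ratios of minors of [BCT]. So Theorem 1 supplies exactly the Casimirs that were missing.

If $q^2$ has finite order $\ell$, let $\phi_{ij}$ be the entry of $\langle A_1,\dots,A_\ell\rangle$ in row $(i,\dots,i)$ and column $(j,\dots,j)$.

**Theorem 3.** Suppose that $q^2$ has finite order $\ell$. Fix an order on $S$ and consider the products
$$\Phi=\prod_{u\in S}\phi_u^{p_u}\cdot\prod_{j=1}^m z_j^{t_j}\cdot M^x,\qquad p\in\mathbb N^S,\quad 0\le t_j,x_i<\ell,\quad \gamma_x\equiv0 \pmod \ell .$$

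(a) If $q$ has odd order, these products form a basis of the centre of $\mathbb A_Y$. The centre is free of rank $\ell^\kappa$ over the polynomial ring $\Bbbk[\phi_u:u\in S]$. The PI degree is $\ell^{(|S|-\kappa)/2}$.

(b) If $q$ has even order, a basis of the centre consists of those $\Phi$ for which the parity of
$$g(s)=\gamma_x(s)/\ell+\sum_t(p_{st}+p_{ts})$$
is independent of $s$, where $p_u=0$ for $u\in Y$. The PI degree is $2^{\lfloor (n-1)/2\rfloor}\ell^{(|S|-\kappa)/2}$.

In both cases the centre of $D$ is the fraction field of the centre of $\mathbb A_Y$.

In §7 we also prove the conjecture of [BCT] that self-adjointness implies centrality, for the orderings of factors used there.

**Scope and credit.** For $Y=\varnothing$ and generic $q$, Theorem 2(a) is an explicit $\mathfrak{gl}_n$ counterpart of the abstract theory in [K, D]. For triangular matrices, Theorems 2(a) and 3(a) overlap with [KL, SZ]. The new content is the closed formulas and identities, the centre of the skew field, and the treatment of all $Y$, all $q$ and all fields. Diagrams $Y$ that meet the diagonal are not treated.

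We use two known ideas. One is to view a reflection equation algebra as a twist of quantum matrices, which goes back to Majid and is used in [JW]. The other is to control the centre by a $q$-commutative degeneration, as in [DK, JZ, SZ].

## 2. A tensor model

Let $V$ be free with basis $e_1,\dots,e_n$. We write tensors as words, so $e_{\mathbf i}=e_{i_1}\cdots e_{i_d}$. Define
$$T(e_ie_j)=q^{\delta_{ij}}e_je_i+h\,\delta_{i<j}\,e_ie_j,$$
and let $T_p$ be $T$ acting in positions $p,p+1$. The $T_p$ satisfy the braid relations and $T_p^2=1+hT_p$. So they give an action of the Hecke algebra $H_d$ on $V^{\otimes d}$.

A permutation $v$ of the positions has a lift $T_v$, defined by any reduced word. Lifts multiply when lengths add. Moreover $T_vT_p=T_{v(p)}T_v$ whenever $v(p+1)=v(p)+1$. We use two lifts:

* $c_{a,b}$ moves the first $a$ factors past the next $b$ factors;
* $\beta_d$ lifts the shuffle $x_1\cdots x_dy_1\cdots y_d\mapsto x_1y_1\cdots x_dy_d$.

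They satisfy
$$\beta_{a+b}=(\beta_a\otimes\beta_b)(1_a\otimes c_{b,a}\otimes1_b).\tag{2}$$

Define $\pi:V^{\otimes2d}\to\mathbb A$ by $e_{i_1}e_{j_1}\cdots e_{i_d}e_{j_d}\mapsto a_{i_1j_1}\cdots a_{i_dj_d}$. The $(ij,st)$ entries of the two sides of (1) are $\pi T_2T_1(e_je_ie_se_t)$ and $\pi T_2T_3(e_je_ie_se_t)$. Hence
$$\ker\pi=\sum_{p=1}^{d-1}\operatorname{Im}\,T_{2p}(T_{2p-1}-T_{2p+1}).\tag{3}$$

For $x,y\in V^{\otimes d}$, put $\langle x|y\rangle=\pi\beta_d(xy)$. The $(ui,jv)$ entry of $R^t$ is the coefficient of $e_ue_v$ in $T(e_ie_j)$. So (2) with $a=1$ shows inductively that $\langle e_{\mathbf i}|e_{\mathbf j}\rangle=\langle A_1,\dots,A_d\rangle_{\mathbf i,\mathbf j}$.

**Lemma 1.** The degree $d$ part of $\mathbb A$ is the quotient of $V^{\otimes d}\otimes V^{\otimes d}$ by the relations
$$\langle T_px|y\rangle=\langle x|T_py\rangle\qquad(1\le p<d).\tag{4}$$
It is a free module of rank $\binom{n^2+d-1}{d}$.

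*Proof.* Write $\beta_d=T_{2p}T_v$, where $v$ produces the order $\cdots x_px_{p+1}y_py_{p+1}\cdots$. Then
$$\beta_d(T_p-T_{d+p})=T_{2p}(T_{2p-1}-T_{2p+1})T_v .$$
Since $\beta_d$ and $T_v$ are invertible, (3) gives the first claim. The relations (4) also define the degree $d$ part of the quantum matrix algebra $\mathcal O_q(M_n)$. Its standard PBW theorem over $\mathbb Z[q^{\pm1}]$ gives the rank. ∎

**Lemma 2.** Let $N=\#\{p<p':j_p=i_{p'}\}$. Then $\langle e_{\mathbf i}|e_{\mathbf j}\rangle-q^Na_{i_1j_1}\cdots a_{i_dj_d}$ is a combination of products $a_{i'_1j'_1}\cdots a_{i'_dj'_d}$ with all $i'_p\ge i_p$, all $j'_p\le j_p$, and at least one strict inequality.

*Proof.* Each crossing in $\beta_d$ moves a row position to the right past a column position. The first term of $T$ carries the letters along with their positions. The second term exchanges a row letter with a strictly larger column letter. ∎

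Put $[k]=1+q^2+\dots+q^{2k-2}$ and $[k]!=[1]\cdots[k]$. For $|I|=k$, let $\xi_I=\sum_{\mathbf i}(-q)^{\operatorname{inv}\mathbf i}e_{\mathbf i}$, summed over the orderings of $I$. The $\xi_I$ form a basis of $\bigwedge^k$, the common $(-q^{-1})$-eigenspace of the $T_p$ in $V^{\otimes k}$.

Modulo the images of the $T_p+q^{-1}$ we have $e_{\mathbf j}\equiv(-q)^{\operatorname{inv}\mathbf j}e_J$, where $e_J$ is the increasing word. So (4) gives
$$\langle\xi_I|\xi_J\rangle=[k]!\,\langle\xi_I|e_J\rangle=[k]!\,[I|J].\tag{5}$$
Put $\epsilon=\xi_{\{1,\dots,n\}}$. For every $k$,
$$\epsilon=\sum_{|I|=k}(-q)^{l(I)}\xi_I\xi_{I^c}.\tag{6}$$

The polarization operators of [BCT] come from the usual action of $U=U_q(\mathfrak{sl}_n)$ on tensors:
$$E_re_i=\delta_{ir}e_{r+1},\qquad F_re_i=\delta_{i,r+1}e_r,\qquad K_re_i=q^{\delta_{ir}-\delta_{i,r+1}}e_i,$$
with coproducts $E_r\otimes1+K_r\otimes E_r$, $\;F_r\otimes K_r^{-1}+1\otimes F_r$ and $K_r\otimes K_r$. This action commutes with the $T_p$, so it descends to $\mathbb A$. The tensor $\epsilon$ is invariant.

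## 3. Leading terms

Order $\mathbb Z^{n\times n}$ by comparing, in turn:

1. the degree $\sum\mu_{ij}$;
2. the *height* $\sum(j-i)\mu_{ij}$;
3. the number $\sum ij\,\mu_{ij}$;
4. the coordinates, lexicographically.

This total order is translation invariant, and it well-orders $\mathbb N^{n\times n}$. Let $\mathbf e_{ij}$ be the standard basis. Define an alternating form by
$$\omega(\mathbf e_{is},\mathbf e_{jt})=\delta_{ij}\operatorname{sgn}(t-s)+\delta_{st}\operatorname{sgn}(j-i)+\delta_{it}-\delta_{sj}.\tag{7}$$
Put $\Gamma=\mathbb Z^S\subset\mathbb Z^{n\times n}$ and $\Gamma_+=\mathbb N^S$. Let $a^\mu$ be the lexicographically ordered monomial with exponent $\mu$.

**Lemma 3.** The $a^\mu$ with $\mu\in\Gamma_+$ form a basis of $\mathbb A_Y$. For $u,v\in S$,
$$a_ua_v=q^{\omega(\mathbf e_u,\mathbf e_v)}a_va_u+\text{terms of smaller exponent}.$$

*Proof.* Put
$$X(is,jt)=\langle e_ie_j|e_se_t\rangle=q^{\delta_{sj}}a_{is}a_{jt}+h\,\delta_{j<s}\,a_{ij}a_{st}.$$
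For $i<j$ and $s<t$, relation (4) gives
$$X(is,it)=qX(it,is),\qquad X(is,js)=qX(js,is),$$
$$X(it,js)=X(js,it),\qquad X(is,jt)=X(jt,is)+hX(js,it).$$
The second term of each $X$ has smaller height than the first, and $js+it<is+jt$. This proves the commutation rule in $\mathbb A$. By induction on the exponent, the ordered monomials span $\mathbb A$. By Lemma 1 they form a basis.

Suppose that one of the two generators being interchanged is indexed by a cell of $Y$. Since $Y$ is closed under moving down and left, every term of the corresponding relation then contains such a generator. So the ideal defining $\mathbb A_Y$ is spanned by the ordered monomials that contain such a generator. ∎

For $0\ne x\in\mathbb A_Y$, let $\nu(x)$ be the largest exponent occurring in $x$. Write $x\approx y$ if $x$ and $y$ have the same leading term. Lemma 3 gives
$$\nu(xy)=\nu(x)+\nu(y),\qquad xy\approx q^{\omega(\nu(x),\nu(y))}yx.\tag{8}$$
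Over a field, $\mathbb A_Y$ is thus a domain of polynomial growth, hence an Ore domain. The valuation $\nu$ extends to $D^\times$ by $\nu(xy^{-1})=\nu(x)-\nu(y)$.

We use two principles repeatedly. Elements with distinct values are linearly independent. If $\nu(x)=\nu(y)$, then subtracting a suitable scalar multiple of $y$ from $x$ gives zero or lowers the value.

Let $I=\{i_1<\dots<i_k\}$ and $J=\{j_1<\dots<j_k\}$. Lemma 2 and the rearrangement inequality give, in $\mathbb A$,
$$[I|J]\approx q^{\#\{p<p':\,j_p=i_{p'}\}}\,a_{i_1j_1}\cdots a_{i_kj_k}.\tag{9}$$
Let $\Delta_r=[1,\dots,n-r\,|\,r+1,\dots,n]$ and $d_r=\nu(\Delta_r)=\sum_i\mathbf e_{i,i+r}$.

In the sums defining $G_k$ and $\operatorname{Pf}$, exactly one summand has maximal height. It is the one where $I$ is an initial interval and $J$ (respectively $I^c$) is a final interval. Therefore
$$G_k\approx(-q)^{-k(n-k)}\Delta_{n-k}\Delta_k,\qquad \operatorname{Pf}\approx\pm\Delta_m.\tag{10}$$
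Also $\nu(M_i)$ is the indicator function of $\sigma_i$, and $\nu(\phi_u)=\ell\mathbf e_u$. All these leading coefficients are signed powers of $q$. So these leading terms survive in $\mathbb A_Y$ over every field.

## 4. Central and normal elements

For $x\in V^{\otimes d}$, define operators $L_{si}$ and $L'_{si}$ by
$$c_{d,1}(xe_i)=\sum_se_s\,(L_{si}x),\qquad c_{1,d}(e_ix)=\sum_s(L'_{si}x)\,e_s .$$
By the braid relations they commute with $H_d$. The formula for $T$ gives the following properties.

* $L_{ii}$ and $L'_{ii}$ multiply a word by $q^N$, where $N$ is its number of letters $i$.
* For $s\neq i$, both $L_{si}$ and $L'_{si}$ change the multiset of letters by replacing one $s$ with $i$.
* $L_{si}=0$ for $s>i$, and $L'_{si}=0$ for $s<i$.

Elements of $\bigwedge^n$ have no repeated letters. Hence $L_{si}\epsilon=L'_{si}\epsilon=q\delta_{si}\epsilon$. By iteration,
$$c_{n,d}(\epsilon x)=q^dx\epsilon,\qquad c_{d,n}(x\epsilon)=q^d\epsilon x\qquad(x\in V^{\otimes d}).\tag{11}$$

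**Lemma 4.** If $rn=2d$ and $z\in H_{2d}\,\epsilon^{\otimes r}$, then $\pi(z)$ is central and $U$-invariant.

*Proof.* Invariance is clear. On $V^{\otimes(2d+2)}$, put $B_p=(T_{2p}\cdots T_1)(T_{2p+2}\cdots T_{2d+1})$. Then
$$B_p-B_{p-1}=T_{2p}(T_{2p-1}-T_{2p+1})(T_{2p-2}\cdots T_1)(T_{2p+2}\cdots T_{2d+1}).$$
So $\pi B_d=\pi B_0$ by (3). Here $B_d=c_{1,2d}\otimes1$ and $B_0=1\otimes c_{2d,1}$.

Apply this to $e_ize_j$, using $L_{si}z=L'_{si}z=q^r\delta_{si}z$. We get $q^r\pi(z)a_{ij}=q^ra_{ij}\pi(z)$. ∎

By (6) and (11), the tensor
$$\Theta_k=\sum_{|I|=k}(-q)^{l(I)}\xi_I\,\epsilon\,\xi_{I^c}=q^{-k}(c_{n,k}\otimes1)(\epsilon\epsilon)$$
lies in $H_{2n}\epsilon^{\otimes2}$. Apply (2) with $(a,b)=(k,n-k)$. The braid $c_{n-k,k}$ acts on the middle $\epsilon$ by $(-q)^{-k(n-k)}$. Expanding this $\epsilon$ by (6) and using (5) gives the first identity below. The second follows from (5), (6) and $\beta_m\epsilon=(-q)^{-\binom m2}\epsilon$:
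$$\pi\beta_n\Theta_k=(-q)^{k(n-k)}[k]!\,[n-k]!\;G_k,\qquad \pi(\epsilon)=q^{\binom m2}[m]!\,\operatorname{Pf}\quad(n=2m).\tag{12}$$
Since $\mathbb A$ is torsion-free, **$G_k$ and $\operatorname{Pf}$ are central and invariant over $\mathbb Z[q^{\pm1}]$**. They remain so under every specialization.

**Lemma 5.** The strips $\sigma_i$ partition the cells of $S$ on or below the diagonal. The map $w$ is a permutation, and $w(I_i)=J_i$. Consequently $\gamma_x=\bar x-\bar x\circ w^{-1}$.

*Proof.* Such a cell has a predecessor under the stepping rule exactly when it is not the leftmost cell of $S$ in its row. It has a successor exactly when it is not the lowest cell of $S$ in its column. So the strips form a partition, and exactly one strip ends in each column.

Let $i'\in I_i$ with $i'>i$. Then $\sigma_{i'}$ starts in column $b_{i'}\ge b_i$, strictly to the left of the cell of $\sigma_i$ in row $i'$. It cannot reach column $w(i)$, because there it would lie below the lowest cell of $S$. Hence $w(i')\in J_i$. Since $|I_i|=|J_i|$, we get $w(I_i)=J_i$. ∎

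**Lemma 6.** In $\mathbb A_Y$, and in $D$ for negative exponents,
$$M^xa_{ij}=q^{\gamma_x(i)+\gamma_x(j)}a_{ij}M^x.\tag{13}$$
If $q^2$ has order $\ell$, then
$$\phi_{kr}\,a_{ij}=(q^\ell)^{\delta_{ik}+\delta_{ir}+\delta_{jk}+\delta_{jr}}\,a_{ij}\,\phi_{kr}.\tag{14}$$

For $Y=\varnothing$, relation (13) is due to [BCT], and we extend their argument.

*Proof.* For $x,y\in V^{\otimes d}$, relation (4) gives $\langle c_{d,1}(xe_i)|e_jy\rangle=\langle xe_i|c_{1,d}(e_jy)\rangle$. Expanding both sides by (2), we obtain
$$\sum_{s,t}a_{st}\,\langle L_{tj}L_{si}x\,|\,y\rangle=\sum_{s,t}\langle x\,|\,L'_{si}L'_{tj}y\rangle\,a_{st}.\tag{15}$$
In both applications, only the terms with $(s,t)=(i,j)$ will survive.

For (13), work over $\mathbb Z[q^{\pm1}]$. Take $x=\xi_I$ and $y=\xi_J$, where $I=I_k$ and $J=J_k$. If $(s,t)\neq(i,j)$, then $L_{tj}L_{si}\xi_I$ is zero or a multiple of some $\xi_{I'}$, where $I'$ has a larger sum than $I$. Since $I$ is an interval, $\max I'>\max I$. All cells $(\max I',r)$ with $r\in J$ lie in $Y$. So $\langle\xi_{I'}|\xi_J\rangle=0$ in $\mathbb A_Y$, by Lemma 2.

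Likewise, the other terms on the right involve sets $J'$ with $\min J'<b_k$, and they vanish. Cancelling the factorial in (5) leaves
$$q^{1_I(i)+1_I(j)}a_{ij}M_k=q^{1_J(i)+1_J(j)}M_ka_{ij}.$$
This gives (13).

For (14), take $x=e_k^{\otimes\ell}$ and $y=e_r^{\otimes\ell}$. If $\ell=1$, then $h=0$ and the off-diagonal operators vanish. So let $\ell\geq2$, and put $\mathcal N=\sum_p\operatorname{Im}(T_p-q)$. This subspace is stable under all $L_{si}$ and $L'_{si}$. By (4), $\langle\mathcal N|y\rangle=\langle x|\mathcal N\rangle=0$.

For $s\ne i$, the tensor $L_{si}x$ is a common $q$-eigenvector of the $T_p$. Its words contain one letter $\ell-1$ times and another letter once. It is therefore a multiple of $\sum_{p=0}^{\ell-1}q^{-p}v_p$, where $v_p$ is the word in these letters with $p$ inversions. Now $v_p\equiv q^{-p}v_0$ modulo $\mathcal N$, and $\sum_{p=0}^{\ell-1}q^{-2p}=0$. Hence $L_{si}x\in\mathcal N$. Likewise $L'_{si}y\in\mathcal N$.

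Since $q^\ell=\pm1$, equation (15) reduces to (14). ∎

## 5. Proof of Theorem 1

Centrality and invariance were proved in §4. At $q=1$, the Laplace expansion of the determinant of a sum gives $\sum_kG_k\lambda^{n-k}=\det(A+\lambda A^T)$. This polynomial is palindromic, so $\mathcal D(\lambda)$ has the stated specialization.

For the remaining claims we may work over $\mathbb K=\mathbb Q(q^{1/2})$. We use quantum Schur–Weyl duality [J]:
$$V^{\otimes n}=\bigoplus_{\alpha\vdash n}V_\alpha\otimes S^\alpha .$$
The $V_\alpha$ are irreducible $U$-modules, and their tensor products decompose as in the classical case. The $S^\alpha$ are the absolutely irreducible $H_n$-modules. Each $S^\alpha$ has a nondegenerate symmetric form for which the $T_p$ are self-adjoint.

By Lemma 1, the degree $n$ part of $\mathbb A$ is $\bigoplus_\alpha V_\alpha\otimes V_\alpha$. Different isotypic components pair to zero, and within one component
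$$\langle v\otimes s\,|\,v'\otimes s'\rangle=(s,s')\,v\otimes v'.$$

### Step 1. A relation between consecutive tensors

Put
$$\Omega_k=\frac{\Theta_k}{(-q)^{k(n-k)}[k]!\,[n-k]!},\qquad W_k=\textstyle\bigwedge^k\otimes\bigwedge^{n-k}\subset V^{\otimes n}.$$
Then $\Omega_k$ is an invariant in $W_k\otimes W_k$, and $\pi\beta_n\Omega_k=G_k$.

The antisymmetrizing idempotent of $H_k$ kills words with a repeated letter. It sends an ordering $e_{\mathbf i}$ of $I$ to $(-q)^{\operatorname{inv}\mathbf i}\xi_I/[k]!$. Let $P_k\in H_n$ be the product of the antisymmetrizers on the first $k$ and the last $n-k$ positions. It is a self-adjoint idempotent with image $W_k$. We claim that
$$(P_{k+1}\otimes1)\,\Omega_k=(1\otimes P_k)\,\Omega_{k+1}.\tag{16}$$

Write $\hat p$ for the complement of $\{p\}$. Expand the middle $\epsilon$ in $\Theta_k$ as $\sum_p(-q)^{p-1}e_p\xi_{\hat p}$. Expand the middle $\epsilon$ in $\Theta_{k+1}$ as $\sum_p(-q)^{n-p}\xi_{\hat p}e_p$. Then $(P_{k+1}\otimes1)\Theta_k$ and $(1\otimes P_k)\Theta_{k+1}$ are both combinations of the tensors $\xi_{I\cup p}\,\xi_{\hat p}\,\xi_{I^c}$ with $|I|=k$ and $p\notin I$.

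With $t=\#\{i\in I:i<p\}$, the respective coefficients are
$$\frac{(-q)^{l(I)+(p-1)+(k-t)}}{[k+1]}\qquad\text{and}\qquad\frac{(-q)^{l(I\cup p)+(n-p)+(p-1-t)}}{[n-k]}.$$
We have $l(I\cup p)=l(I)+p-k-1$. So the second exponent exceeds the first by
$$n-2k-1=(k+1)(n-k-1)-k(n-k).$$
This proves (16).

### Step 2. The isotypic components of $G_k$

Let $\alpha_j=(2^j,1^{n-2j})$ for $0\le j\le m$. The modules $V_{\alpha_j}$ are self-dual and pairwise non-isomorphic. Let $\theta_j$ span the invariants of $V_{\alpha_j}\otimes V_{\alpha_j}$. By Pieri's rule,
$$W_k=\bigoplus_{j\le\min(k,n-k)}V_{\alpha_j}\otimes s_{jk}$$
for some nonzero vectors $s_{jk}\in S^{\alpha_j}$. On $S^{\alpha_j}$, the idempotent $P_k$ is the orthogonal projection onto $\mathbb Ks_{jk}$. In particular $(s_{jk},s_{jk})\ne0$. Hence there are scalars $t_{jk}$ with
$$\Omega_k=\sum_jt_{jk}\,\theta_j\otimes s_{jk}\otimes s_{jk},\qquad G_k=\sum_jt_{jk}(s_{jk},s_{jk})\,\theta_j .$$

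The map $P_{k+1}:W_k\to W_{k+1}$ has maximal rank. Indeed, at $q=1$ it is a nonzero multiple of the $\mathfrak{sl}_2$ raising operator between adjacent weight spaces of $\bigwedge^n(\mathbb Q^n\otimes\mathbb Q^2)$. That operator is injective or surjective. It follows that $(s_{jk},s_{j,k+1})\neq0$ for $j\le k<n-j$.

For such $j$ and $k$, comparing coefficients in (16) gives
$$t_{jk}\frac{(s_{jk},s_{j,k+1})}{(s_{j,k+1},s_{j,k+1})}=t_{j,k+1}\frac{(s_{jk},s_{j,k+1})}{(s_{jk},s_{jk})}.$$
Thus $g_j=t_{jk}(s_{jk},s_{jk})\theta_j$ is independent of $k$, and
$$G_k=\sum_{j\le\min(k,n-k)}g_j .$$
This proves $G_k=G_{n-k}$ and completes (a). It also shows that $\chi_j=q^{j(n+1-j)-n/2}g_j$ lies in $\mathbb K\theta_j$.

By (10), $\nu(G_j)$ has height $2j(n-j)$, which is strictly increasing for $0\le j\le m$. Hence
$$\chi_j\approx\pm q^{j-n/2}\Delta_{n-j}\Delta_j.\tag{17}$$
In particular $\chi_0,\dots,\chi_m$ are linearly independent, also at $q^{1/2}=1$.

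### Step 3. Self-adjointness

Let $\rho$ reverse words and send $q^{1/2}$ to $q^{-1/2}$. Directly from the definitions,
$$\rho T\rho=T^{-1},\qquad a_{ij}^*=\pi T^{-1}(e_je_i),\qquad\rho E_r\rho=qE_rK_r^{-1},\qquad \rho F_r\rho=qF_rK_r .$$
Also $\rho$ preserves weight spaces. So it preserves invariants and isotypic components.

On $V^{\otimes2n}$ we have $\pi(z)^*=\pi\tau^{-1}\rho(z)$, where $\tau=T_1T_3\cdots T_{2n-1}$. Let $\beta'$ lift the inverse of the shuffle. The shuffle commutes with reversal, so $\rho\beta_n\rho=(\beta')^{-1}$. Moreover $c_{n,n}=\beta'\tau\beta_n$, because the permutations agree and the lengths add: $n^2=\binom n2+n+\binom n2$. Therefore
$$(\pi\beta_nz)^*=\pi\beta_n\,c_{n,n}^{-1}\rho(z).$$

The braid $c_{n,n}$ commutes with $U$ and interchanges the two actions of $H_n$. So $c_{n,n}^{-1}\rho$ preserves the invariants in the tensor square of each isotypic component. It follows that $\chi_j^*$ is a scalar multiple of $\chi_j$.

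We read off the scalar from the leading term. Let $r\ge1$ and $s=\max(n-2r,0)$. By (9), $\Delta_r\approx q^sa^{d_r}$. By (7), reversing the factors of $a^{d_r}$ multiplies its leading term by $q^s$. Since $a_{ij}^*\approx q^{-\delta_{ij}}a_{ij}$, we get
$$\Delta_r^*\approx q^{-\max(n-2r,0)}\Delta_r .$$
This also holds for $r=0$, because $\Delta_0\approx a_{11}\cdots a_{nn}$ and $\omega(\mathbf e_{ii},\mathbf e_{jj})=0$.

Centrality of $G_j$, together with (8), gives $\omega(d_j+d_{n-j},d_j)=0$. So $\Delta_j\Delta_{n-j}\approx\Delta_{n-j}\Delta_j$. Now (17) yields
$$\chi_j^*\approx\pm q^{n/2-j}q^{-(n-2j)}\Delta_{n-j}\Delta_j\approx\chi_j .$$
Thus $\chi_j^*=\chi_j$, which proves (b).

### Step 4. The square of the Pfaffian

Let $n=2m$. We have $\tau^{-1}\rho(\epsilon)=q^{-2m(m-1)}\epsilon$ on $V^{\otimes 2m}$, and $([m]!)^*=q^{-m(m-1)}[m]!$. So (12) shows that $\operatorname{Pf}$ is self-adjoint, as in [BCT]. It also shows that $\operatorname{Pf}$ specializes to $\operatorname{pf}(A-A^T)$.

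Put $c=c_{m,m}\in H_n$. By (11),
$$(1_m\otimes c\otimes1_m)(c\otimes1_n)\Theta_m=(c_{m,n}\otimes1_m)\Theta_m=q^m\epsilon\epsilon .$$
Together with (2) and (12), this gives
$$([m]!)^2\operatorname{Pf}^2=\pi(\beta_m\otimes\beta_m)(\epsilon\epsilon)=q^{-m}\pi\beta_n(c\otimes1_n)\Theta_m .$$

The operator $c$ preserves $W_m$, so $cs_{jm}=\eta_js_{jm}$ for some $\eta_j\in\mathbb K$. Both $c$ and $c^{-1}$ have matrices over $\mathbb Z[q^{\pm1}]$. Hence $\eta_j^{\pm1}$ are integral over the integrally closed ring $\mathbb Z[q^{\pm1/2}]$. So $\eta_j$ is a signed power of $q^{1/2}$.

It follows that $\operatorname{Pf}^2=\sum_ju_j\chi_j$, where each $u_j$ is a signed power of $q^{1/2}$. Self-adjointness forces $u_j=\pm1$. On the other hand,
$$\mathcal D(-1)=\sum_{j=0}^m\chi_j\sum_{k=j}^{n-j}(-1)^k=\sum_{j=0}^m(-1)^j\chi_j .$$
At $q^{1/2}=1$, both $\mathcal D(-1)$ and $\operatorname{Pf}^2$ equal $\det(A-A^T)$. Therefore $u_j=(-1)^j$, which proves (c). ∎

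## 6. Proofs of Theorems 2 and 3

We work over $\Bbbk$. Let $\ell$ be the order of $q^2$, with $\ell=0$ if this order is infinite. Put
$$\operatorname{Rad}=\{\mu\in\Gamma:\ q^{\omega(\mu,\mathbf e_u)}=1\text{ for all }u\in S\}.$$

If $0\ne z=xy^{-1}$ is central in $D$, then $xy=yx$ and $xa_uy=ya_ux$ for all $u$. By (8),
$$\nu(z)\in\operatorname{Rad}.\tag{18}$$

The $Q_C$ are central by (13) and Lemma 5. Let $\Gamma_0\subset\operatorname{Rad}$ be the lattice spanned by the $\nu(z_j)$ and the $\nu(Q_C)$. The vectors $\nu(z_j)$ and $\nu(M_i)$ are indicator functions of disjoint sets. The $1_C$ are part of a basis of $\mathbb Z^n$. So the $\kappa$ given vectors form a basis of $\Gamma_0$, and $\Gamma_0$ is a direct summand of $\Gamma$.

**Lemma 7.** $\operatorname{Rad}\subset\Gamma_0+\ell\Gamma$.

*Proof.* Put $f_\mu(j,t)=\omega(\mu,\mathbf e_{jt})$. Formula (7) shows that $f_\mu(j,j)$ is always even. It also gives
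$$f_\mu(j,t)-f_\mu(j+1,t)-f_\mu(j,t+1)+f_\mu(j+1,t+1)=2(\mu_{j+1,t+1}-\mu_{jt}).$$
If $(j+1,t)\in S$, then all four cells lie in $S$. So any $\mu\in\operatorname{Rad}$ is constant modulo $\ell$ on each upper diagonal and on each strip. Thus
$$\mu=\sum_{r=1}^{n-1}y_rd_r+\nu(M^x)+\ell p,\qquad y_r\in\mathbb Z,\quad x\in\mathbb Z^n,\quad p\in\Gamma .$$

By (7),
$$f_{d_r}(j,t)=(\delta_{j\le n-r}-\delta_{t>r})\operatorname{sgn}(t-j-r)+\delta_{t\le n-r}-\delta_{j>r}=u_r(t)-u_r(j),$$
where $u_r(t)=\delta_{t>r}+\delta_{t\le n-r}$. Comparing (8) with (13) for indeterminate $q$ gives $f_{\nu(M^x)}(j,t)=\gamma_x(j)+\gamma_x(t)$ on $S$. With $u=\sum_ry_ru_r$, we obtain
$$f_\mu(j,t)=u(t)-u(j)+\gamma_x(j)+\gamma_x(t)+\ell f_p(j,t)\qquad\text{for }(j,t)\in S .$$

The cells $(j,j)$ give $q^{2\gamma_x(j)}=1$, that is, $\gamma_x\equiv0\pmod\ell$. By Lemma 5, $\bar x$ is constant modulo $\ell$ on each cycle of $w$. Hence $\nu(M^x)\in\Gamma_0+\ell\Gamma$.

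The cells $(t,t+1)$ then give $y_t-y_{n-t}=u(t+1)-u(t)\equiv0\pmod\ell$. By (10), $\sum_r y_rd_r\in\Gamma_0+\ell\Gamma$. ∎

### Proof of Theorem 2(a)

Here $\operatorname{Rad}=\Gamma_0$. An element of $\Gamma_0\cap\Gamma_+$ has the form $\sum_jt_j\nu(z_j)+\nu(M^x)$, with $t_j,x_i\ge0$ and $\gamma_x=0$. Then
$$0=\sum_ss\,\gamma_x(s)=\sum_ix_i\,|I_i|\,(i-b_i).$$
All terms on the right are nonnegative. So $x_i=0$ unless $b_i=i$, which means $I_i=J_i$.

Thus every nonzero central element has the same value as a monomial in the stated generators. Subtracting and using induction on the value shows that they generate the centre. Their values have disjoint supports, so they are algebraically independent.

Call $\mu\in\Gamma_+$ *reduced* if it has a zero coordinate in each of these supports. Every element of $\Gamma_+$ is uniquely the sum of a reduced exponent and the value of a monomial in the generators. So the $a^\mu$ with $\mu$ reduced form a basis of $\mathbb A_Y$ over its centre. ∎

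### Proof of Theorem 2(b)

The $z_j$ and $Q_C$ have linearly independent values, so they are algebraically independent. Let $Z'=\Bbbk[z_j,Q_C^{\pm1}]$, with fraction field $F$. Let $z$ be central in $D$. We show in three steps that $z\in F$.

*Step 1: $z$ is algebraic over $F$.* Otherwise $D$ has algebraically independent central elements $t_0,\dots,t_\kappa$. Among the generators $a_u$, choose $y_1,\dots,y_{|S|-\kappa}$ whose values are linearly independent modulo $\Gamma_0$. By (18), the ordered monomials in the $y_i$ are linearly independent over the centre of $D$.

Choose $0\neq c\in\mathbb A_Y$ with $ct_i\in\mathbb A_Y$ for all $i$. The elements
$$c^{(\kappa+1)N}\prod_it_i^{r_i}\prod_jy_j^{s_j},\qquad0\le r_i,s_j\le N,$$
are linearly independent, lie in $\mathbb A_Y$, and have degree $O(N)$. There are $(N+1)^{|S|+1}$ of them. But by Lemma 3 they lie in a space of dimension $O(N^{|S|})$, a contradiction.

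After multiplying $z$ by a nonzero element of $Z'$, we may therefore assume that $z^e=\sum_{i<e}c_iz^i$ with all $c_i\in Z'$.

*Step 2: $M^Nz\in\mathbb A_Y$ for large $N$, where $M=M_1\cdots M_n$.* Each $M_i$ is homogeneous in its multiset of indices. So by (13) the $M_i$ commute with one another up to scalars. Choose $N$ with all $M^Nc_i\in\mathbb A_Y$, and put $y=M^Nz$. Then
$$y\mathbb A_Y=\mathbb A_Yy,\qquad y^e=\sum_{i<e}y^iM^{N(e-i)}c_i .$$
Hence $B=\sum_{i<e}y^i\mathbb A_Y$ is a ring containing $y$. Choose $0\ne c\in\mathbb A_Y$ with $cB\subset\mathbb A_Y$.

For $0\ne b\in B$, we have $\nu(c)+r\nu(b)=\nu(cb^r)\in\Gamma_+$ for all $r\geq 0$. So $\nu(b)\in\Gamma_+$. Subtracting a multiple of $a^{\nu(b)}$ and using induction gives $b\in\mathbb A_Y$. In particular $y\in\mathbb A_Y$.

*Step 3: every central $z$ with $M^Nz\in\mathbb A_Y$ lies in $Z'$.* Let $z\neq0$. By (18), some Laurent monomial $z'$ in the $z_j$ and $Q_C$ has $\nu(z')=\nu(z)$. Up to a scalar, $M^Nz'$ is a Laurent monomial in the $z_j$ and $M_i$. Its value lies in $\Gamma_+$, so all its exponents are nonnegative. Thus $z'\in Z'$ and $M^Nz'\in\mathbb A_Y$. Subtract a multiple of $z'$ from $z$ and use induction on $\nu(M^Nz)$. ∎

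### Proof of Theorem 3

By Lemma 5, $\gamma_x\equiv0\pmod\ell$ exactly when $\bar x$ is constant modulo $\ell$ on each cycle of $w$. So there are $\ell^{\kappa-m}$ admissible vectors $x$. Dividing each coordinate by $\ell$ with remainder shows that $\nu$ maps the products $\Phi$ bijectively onto $(\Gamma_0+\ell\Gamma)\cap\Gamma_+$.

By Lemma 6,
$$\Phi\,a_{st}=(q^\ell)^{g(s)+g(t)}\,a_{st}\,\Phi .$$
By (8), this scalar equals $q^{\omega(\nu(\Phi),\mathbf e_{st})}$ for $(s,t)\in S$. So $\Phi$ is central exactly when $\nu(\Phi)\in\operatorname{Rad}$. By (18) and Lemma 7, every nonzero central element has the value of a central $\Phi$. Hence the central $\Phi$ form a basis of the centre.

If $q$ has odd order, then $q^\ell=1$ and every $\Phi$ is central. Those with $p=0$ form a basis over $\Bbbk[\phi_u]$, and there are $\ell^\kappa$ of them. If $q$ has even order, then $q^\ell=-1\neq1$. Since $S$ contains every cell $(s,t)$ with $s<t$, the product $\Phi$ is central exactly when $g$ has constant parity.

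In both cases $Z_0=\Bbbk[\phi_u^2:u\in S]$ is central. By leading terms, $\mathbb A_Y$ is free over $Z_0$ of rank $[\Gamma:2\ell\Gamma]$, and its centre is free of rank $[\operatorname{Rad}:2\ell\Gamma]$. So $D=\mathbb A_Y\otimes_{Z_0}\operatorname{Frac}Z_0$, and its centre is the fraction field of the centre of $\mathbb A_Y$. The square of the PI degree is the dimension of $D$ over its centre, which is $[\Gamma:\operatorname{Rad}]$.

We have $[\Gamma:\Gamma_0+\ell\Gamma]=\ell^{|S|-\kappa}$. For odd order, $\operatorname{Rad}=\Gamma_0+\ell\Gamma$, and we are done.

For even order, $\ell p\in\operatorname{Rad}$ exactly when the vector $\big(\sum_t(p_{st}+p_{ts})\big)_s$ is constant modulo 2. These vectors fill the even-sum subspace of $\mathbb F_2^n$. That subspace contains $(1,\dots,1)$ exactly when $n$ is even. Hence $[\Gamma_0+\ell\Gamma:\operatorname{Rad}]=4^{\lfloor(n-1)/2\rfloor}$. ∎

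## 7. Two consequences

Let $Y$ consist of all cells strictly below the diagonal, and fix $q^{1/2}$. The elements $M_i=a_{ii}$ are central in $\mathbb A_Y$. The unipotent triangular algebra is $A^\triangle=\mathbb A_Y/(a_{ii}-q^{1/2})$. It has a basis of ordered monomials in the $a_{ij}$ with $i<j$.

Specializing $a_{ii}$ lowers the degree. So (8) holds in $A^\triangle$, and a leading term with no diagonal factor survives the specialization.

**Corollary 8.** Over any field containing $q^{1/2}$, and for every $q\neq0$, the centre of $A^\triangle$ is the image of the centre of $\mathbb A_Y$ described in Theorems 2 and 3.

*Proof.* Let $\mu$ be the value of a nonzero central element of $A^\triangle$. Then $q^{f_\mu(s,t)}=1$ for $s<t$. Since $\mu$ is supported above the diagonal, (7) gives $f_\mu(s,s)=0$. So $\mu\in\operatorname{Rad}\cap\Gamma_+$. By §6, $\mu$ is the value of a central element of $\mathbb A_Y$. Subtract a multiple of its image and use induction. ∎

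In particular, this covers roots of unity of even order, which are excluded in [SZ].

**Proposition 9.** Let $q$ be an indeterminate. Let $x_1,\dots,x_r$ be products of generators of $\mathbb A$, or of $A^\triangle$, with pairwise distinct exponents. Fix signs $\varepsilon_i$. Then at most one element of the form $\sum_i\varepsilon_iq^{s_i}x_i$, with $s_i\in\frac12\mathbb Z$, is self-adjoint.

*Proof.* Suppose that two distinct vectors $(s_i)$ and $(t_i)$ give self-adjoint elements. Among the indices with $s_i\ne t_i$, take the one with $\nu(x_i)$ largest. We have $x_i^*\approx q^cx_i$ for some $c$. The difference of the two elements is self-adjoint, so its leading term gives
$$q^{s_i}-q^{t_i}=q^c(q^{-s_i}-q^{-t_i})=-q^{c-s_i-t_i}(q^{s_i}-q^{t_i}).$$
This is impossible. ∎

Conjecture 4.3 of [BCT] asserts that a "lowest" Casimir has a unique self-adjoint deformation of this form in a prescribed ordering, and that this deformation is central. The Casimirs concerned are the two Pfaffians and the triangular first Markov element. For each of them, [BCT, §§3.2, 3.3, 4.1] exhibits one self-adjoint central deformation of the form in Proposition 9, after a scalar factor is removed from the full Pfaffian. The proposition shows that there is no other self-adjoint deformation with the same ordering of factors. This proves the conjecture for those orderings.
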